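\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\thefootnote}{(\arabic{footnote})}

\begin{document}
\title{On Uniqueness and Energy Equality for Distributional Solutions to the Planar Landau--Lifshitz--Gilbert Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weak solutions to the two-dimensional Landau--Lifshitz--Gilbert equation are known to be unique if (i) their time derivative is square integrable, and (ii) their energy does not increase. We prove that (i) can be dropped, and that in place of (ii) it suffices that the upward jumps of the energy be smaller than the least energy of a harmonic sphere. In particular, a distributional solution that is continuous in time with values in the energy space is smooth, satisfies the energy equality, and is determined by its initial datum. The target may be any compact K\"ahler manifold.
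\end{abstract}

\section{Introduction}
Let $\Omega$ be the plane or a flat two-torus, and let $\alpha>0$, $\beta\in\R$. The Landau--Lifshitz--Gilbert equation for the magnetization $u:\Omega\times(0,T)\to S^2$ of a ferromagnet is
\begin{equation}\label{LLG}
\partial_tu=\alpha\,(\Delta u+|\nabla u|^2u)+\beta\,u\times\Delta u\,.
\end{equation}
More generally, we let $u$ take values in a compact K\"ahler manifold $N$, isometrically embedded in $\R^L$. Denote by $J$ its complex structure, by $A$ its second fundamental form, and by $\Pi(p)$ the orthogonal projection onto $T_pN$. Set\footnote{Repeated indices are summed. The sign of $A$ is such that $A(u)(\partial_iu,\xi)$ is the normal part of $\partial_i\xi$, for $\xi$ tangent along $u$. We write $\|\cdot\|_q$ for the $L^q$-norm in space, and $B_r(x)$ for the disc of radius $r$ and center $x$, with $B_r:=B_r(0)$.}
\[
M(p):=\alpha I+\beta J(p)\Pi(p),\quad \tau(u):=\Pi(u)\Delta u,\quad \cA[u]:=A(u)\big(\partial_iu,M(u)\partial_iu\big).
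\]
The equation is then $\partial_tu=M(u)\tau(u)$, which is \eqref{LLG} if $N=S^2$ and the harmonic map flow if $\beta=0$. Since $J$ is parallel, it can be written as
\begin{equation}\label{eq}
\partial_tu=\partial_i\big(M(u)\partial_iu\big)-\cA[u]\,.
\end{equation}
Regular solutions obey the \emph{energy equality}
\begin{equation}\label{EE}
E(t)+\alpha\int_0^t\|\tau(u(s))\|_2^2\,ds=E(0)\,,\qquad E(t):=\tfrac12\|\nabla u(t)\|_2^2\,.
\end{equation}

Extending the theory of Struwe \cite{St} for $\beta=0$, Guo and Hong \cite{GH} constructed on closed surfaces a global solution to \eqref{LLG} for every datum of finite energy. It is smooth off finitely many points, and belongs to the class
\begin{equation}\label{class}
\nabla u\in L^\infty(0,T;L^2(\Omega))\,,\qquad \partial_tu\in L^2(\Omega\times(0,T))\,.
\end{equation}
For $\beta=0$, Freire \cite{Fr} proved uniqueness among the solutions in \eqref{class} with non-increasing energy. The analogue for \eqref{LLG} is due to Chen, Ding and Guo \cite{CDG} and Harpes \cite{Ha}. Some condition on the energy is needed, because of the reverse bubbling found in \cite{BDH,To}. Topping conjectured that, for $\beta=0$, it is enough to require
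\begin{equation}\label{jump}
\limsup_{s\downarrow t}E(s)<E(t)+\cE\quad\mbox{for all }t\in[0,T)\,,
\end{equation}
where $\cE$ is the least energy of a non-constant harmonic map $\R^2\to N$.\footnote{By \cite{SaU}, $\cE$ is positive and is the least energy of a harmonic two-sphere in $N$. We put $\cE=\infty$ if there is none. For $N=S^2$ one has $\cE=4\pi$.} Rupflin \cite{Ru} proved this with a small constant in place of $\cE$, and with $\cE$ itself when $E$ has bounded variation.

All these uniqueness theorems depend on \eqref{class}$_2$. It allows one to regard the flow, at almost every time, as an elliptic system with right-hand side in $L^2$, to which the methods of H\'elein \cite{He} and Rivi\`ere \cite{Ri} apply. However, \eqref{class}$_1$ alone gives a meaning to \eqref{eq}, and by \eqref{EE} one would expect \eqref{class}$_2$ to be a conclusion rather than a hypothesis. To our knowledge it has remained open whether uniqueness holds in the energy class $\nabla u\in C([0,T];L^2)$, even for small energy.\footnote{Melcher's uniqueness lemma \cite[Lemma 2]{Me} for weak solutions with $\nabla u$ small in $L^\infty(0,T;L^n(\R^n))$ requires $n\ge3$. The uniqueness in \cite{GdL} holds in a space with auxiliary norms, and that in \cite{LZ}, for K\"ahler targets, among limits of classical solutions. The weak-strong uniqueness results \cite{DIP,DS} assume \eqref{class}$_2$ and the energy inequality.} The difficulty is that $\cA[u]$ is then merely in $L^\infty(0,T;L^1)$, and that for $\beta\neq0$ there is no maximum principle.

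The purpose of this note is to answer this question, under the weaker condition \eqref{jump}. If $D$ is open, we call $u:D\times(a,b)\to N$ a \emph{distributional solution} when $\nabla u\in L^\infty(a,b;L^2(D))$ and \eqref{eq} holds in the sense of distributions. By \eqref{eq} and Rellich's theorem, $u$ has a representative in $C([a,b];L^2_{\rm loc})$, which we always use. For it, $\nabla u$ is weakly continuous on $[a,b]$ with values in $L^2(D)$, so that $E$ is defined everywhere and lower semicontinuous.

\begin{theorem}\label{T1}
Let $u$ be a distributional solution in $\Omega\times(0,T)$.

{\rm(a)} If $\sup_{[0,T]}E-\inf_{[0,T]}E<\cE$, then $u$ is smooth in $\Omega\times(0,T)$,
\begin{equation}\label{strong}
\nabla u\in C([0,T];L^2(\Omega))\cap L^4(\Omega\times(0,T)),\quad \partial_tu,\,\nabla^2u\in L^2(\Omega\times(0,T)),
\end{equation}
and \eqref{EE} holds for all $t\in[0,T]$.

{\rm(b)} If $v$ is another distributional solution with $v(0)=u(0)$, and both satisfy \eqref{jump}, then $v=u$.
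\end{theorem}

Notice that \eqref{jump} is automatic if $\nabla u\in C([0,T];L^2)$, if $E$ is non-increasing, or if $N$ carries no harmonic sphere. The main step is the following local result.

\begin{theorem}\label{T2}
There is $\eps_0=\eps_0(N,\alpha,\beta)>0$ with the following property. If $D\subset\R^2$ is open and $u$ is a distributional solution in $D\times(a,b)$ with $\sup_t\|\nabla u(t)\|_{L^2(D)}\le\eps_0$, then $u\in C^\infty(D\times(a,b))$.
\end{theorem}

To prove it we mollify $u$ and project it back onto $N$, as in Schoen and Uhlenbeck \cite{ScU}, but we repeat this operation at every dyadic scale, from fine to coarse. This is a discrete version of the smoothing behind Tao's caloric gauge \cite{Ta}. Since $J$ is parallel, each step makes an error in the equation that is \emph{cubic} in the gradient. Two of the three factors are summed by the energy, and the third is controlled by a weak seminorm of $u$. A duality argument then forces this seminorm to decay.

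\section{Proof of Theorem \ref{T2}}
Fix $\rho\in C_0^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$. For $j\ge0$ set
\[
r_j:=2^{-j},\quad \rho_j:=r_j^{-2}\rho(\cdot/r_j),\quad \Phi_j:=\rho_j*\rho_{j+1}*\rho_{j+2}*\cdots,\quad u_j:=\Phi_j*u\,,
\]
all convolutions being in space. Then $\Phi_j=r_j^{-2}\Phi_0(\cdot/r_j)\in C_0^\infty(B_{2r_j})$ and $u_j=\rho_j*u_{j+1}$. By a \emph{kernel of radius $r$} we mean either $\rho_j$, with $r=r_j$, or $\Phi_j$, with $r=2r_j$. Unless otherwise stated, constants depend only on $N,\alpha,\beta$ and $\rho$.

Let $P$ be the nearest point projection onto $N$, which is smooth near $N$. For $p\in N$ we have $DP(p)=\Pi(p)$, and $D^2P(p)(\xi,\xi)$ is normal at $p$ if $\xi\in T_pN$. Moreover, for $p,q\in N$, $\xi\in T_qN$ and $\eta\perp T_qN$,
\begin{equation}\label{G1}
\begin{gathered}
|\Pi(p)\eta|\le C|p-q||\eta|\,,\qquad|\xi-\Pi(p)\xi|\le C|p-q||\xi|\,,\\
|(I-\Pi(p))(q-p)|\le C|p-q|^2,
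\end{gathered}
\end{equation}
and
\begin{equation}\label{G2}
|\Pi(p)M(q)\xi-M(p)\Pi(p)\xi|\le C|p-q|^2|\xi|\,.
\end{equation}
The bounds \eqref{G1} hold on any compact submanifold. To check \eqref{G2} we may suppose that $p$ and $q$ are joined by a unit speed geodesic $c$, starting at $p$, of length $\ell\le2|p-q|$. If $X$ is parallel along $c$, then $X'(s)$ is normal at $c(s)$, and \eqref{G1}$_1$ gives $|\Pi(p)X(\ell)-X(0)|\le C\ell^2|X|$. Apply this to the parallel field with $X(\ell)=\xi$, and then to $M(c)X$, which is also parallel because $N$ is K\"ahler. The two estimates give \eqref{G2}.

Finally, the \emph{defect} of a map $V$ with values in $N$ is the distribution
\[
F[V]:=\partial_tV-\partial_i\big(M(V)\partial_iV\big)+\cA[V]\,.
\]
We need three lemmas. The first describes one smoothing step.

\begin{lemma}\label{L1}
Let $V:B_R\times[-1,0]\to N$ be continuous in time with values in $L^2$, with $\nabla V\in L^\infty(-1,0;L^2(B_R))$ and $F[V]\in L^\infty$. Let $\kappa$ be a kernel of radius $r<R$, and set
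\[
\bar V:=\kappa*V\,,\qquad\theta(x,t):=\|\nabla V(t)\|_{L^2(B_r(x))}\,.
\]
There is $\eps_1>0$ such that, if $\theta\le\eps_1$ in $B_{R-r}\times[-1,0]$, then $W:=P(\bar V)$ is well defined and Lipschitz there, and
\begin{equation}\label{s1}
|W-\bar V|\le C\theta^2,\qquad|\nabla W|\le(1+C\theta^2)|\nabla\bar V|\,.
\end{equation}
Furthermore $F[W]\in L^\infty$ and, almost everywhere,
\begin{equation}\label{s2}
|F[W]|\le(1+C\theta^2)\,\kappa*|F[V]|+\frac{C\theta^3}{r^2}+\frac C{r^2}\int_{B_r(x)}|V(y)-W(x)|\,|\nabla V(y)|^2dy\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix $(x,t)$ and write $B=B_r(x)$. The Sobolev--Poincar\'e inequality gives $\int_B|V-\bar V(x)|^4\le Cr^2\theta^4$. Hence $\bar V(x)$ is within $C\theta$ of $N$, and $p:=W(x)$ is defined if $\eps_1$ is small. Since $p$ is the point of $N$ nearest to $\bar V(x)$,
\begin{equation}\label{near}
|V(y)-p|\le2\,|V(y)-\bar V(x)|\,,\qquad\mbox{and so}\qquad\int_B|V-p|^4\le Cr^2\theta^4.
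\end{equation}
The vector $\bar V(x)-p=\int\kappa(x-y)(V(y)-p)\,dy$ is normal at $p$. Thus \eqref{G1}$_3$ and \eqref{near} yield \eqref{s1}$_1$. Consequently
\begin{equation}\label{DP}
DP(\bar V)=\Pi(p)+O(\theta^2)\,,\qquad D^2P(\bar V)=D^2P(p)+O(\theta^2)\,,
\end{equation}
and \eqref{s1}$_2$ follows. Next, we have
\[
\partial_t\bar V=\kappa*F[V]+\partial_i\kappa*\big(M(V)\partial_iV\big)-\kappa*\cA[V]\,,
\]
where the last two terms are $O(\theta/r^2)$. In particular $W$ is Lipschitz. By \eqref{G2} and \eqref{near},
\[
\Big|\Pi(p)\big[\partial_i\kappa*\big(M(V)\partial_iV\big)\big]-M(p)\Pi(p)\Delta\bar V\Big|\le\frac C{r^3}\int_B|V-p|^2|\nabla V|\le\frac{C\theta^3}{r^2}\,.
\]
Since $\cA[V]$ is normal along $V$, \eqref{G1}$_1$ shows that $|\Pi(p)[\kappa*\cA[V]]|$ is bounded by the last term in \eqref{s2}. In view of \eqref{DP}$_1$, we conclude that
\[
\partial_tW-M(p)\Pi(p)\Delta\bar V=DP(\bar V)\partial_t\bar V-M(p)\Pi(p)\Delta\bar V
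\]
is bounded by the right-hand side of \eqref{s2}. On the other hand,
\[
\tau(W)=\Pi(p)DP(\bar V)\Delta\bar V+\Pi(p)D^2P(\bar V)(\partial_i\bar V,\partial_i\bar V)\,.
\]
Here $|\Delta\bar V|\le C\theta/r^2$ and $|\nabla\bar V|\le C\theta/r$. By \eqref{G1}$_2$, the component of $\partial_i\bar V$ normal at $p$ is at most $Cr^{-2}\int_B|V-p||\nabla V|\le C\theta^2/r$. Since $\Pi(p)D^2P(p)(\xi,\xi)=0$ for tangent $\xi$, \eqref{DP} gives
\[
\tau(W)=\Pi(p)\Delta\bar V+O(\theta^3/r^2)\,.
\]
As $F[W]=\partial_tW-M(W)\tau(W)$, this proves \eqref{s2}, whose right-hand side is bounded.
\end{proof}

In the next two lemmas $u$ is a distributional solution in $B_4\times(-1,0)$. We set $D_j:=B_{4-2r_j}$ and
\begin{equation}\label{delta}
\eps:=\sup_t\|\nabla u(t)\|_{L^2(B_4)}\,,\qquad\delta:=\sup_{j\ge0}\ \sup_{D_j\times[-1,0]}r_j|\nabla u_j|\,.
\end{equation}
Clearly $\delta\le C\eps$. The point of the following estimates is that they are linear in the weaker quantity $\delta$.

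\begin{lemma}\label{L2}
If $\eps$ is small enough, then for each $K\ge1$ there are Lipschitz maps $U_j:D_j\times[-1,0]\to N$, $0\le j\le K$, and a function $\omega_K=\omega_K(t)$ such that
\begin{equation}\label{m1}
|U_j-u_j|\le C(\eps\delta+\omega_K)\,,\qquad r_j|\nabla U_j|\le C(\delta+\omega_K)
\end{equation}
for all $t$, and
\begin{equation}\label{m2}
\|F[U_j](t)\|_{L^1(D_j)}\le C(\eps^2\delta+\omega_K)
\end{equation}
for almost all $t$. Here $C$ is independent of $j$ and $K$. Moreover $0\le\omega_K\le C\eps^2$, and $\omega_K(t)\to0$ as $K\to\infty$ for every $t\in[-1,0]$.
\end{lemma}

\begin{proof}
We put
\[
U_K:=P(u_K)\,,\qquad U_j:=P(\rho_j*U_{j+1})\,,\quad j=K-1,\dots,0\,,
\]
noting that $B_{r_j}(x)\subset D_{j+1}$ for $x\in D_j$. Let us first check that these maps are well defined. At a fixed time, let $g$ be $|\nabla u|$ extended by zero outside $B_4$, and let $h$ be its Hardy--Littlewood maximal function, so that $\|h\|_2\le C\eps$. Set
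\[
\lambda_j:=r_j^{-1}\sup_x\int_{B_{2r_j}(x)}g\,,\qquad\eta_K:=\sup_x\|g\|_{L^2(B_{2r_K}(x))}\le\eps\,.
\]
If $g^*$ is the decreasing rearrangement of $g$ and $g^{**}(s):=s^{-1}\int_0^sg^*$, then $\lambda_j\le4\pi r_j\,g^{**}(4\pi r_j^2)$. Since $g^{**}$ is non-increasing, Hardy's inequality gives
\begin{equation}\label{lam}
\sum_{j\ge0}\lambda_j^2\le C\int_0^\infty(g^{**})^2\le C\eps^2.
\end{equation}
Lemma \ref{L1} applies to $V=u$ and $\kappa=\Phi_K$, with $\theta\le\eta_K$. It gives $|\nabla U_K|\le c_K\,\Phi_K*g$ with $c_K=1+C\eps^2$. Suppose that $|\nabla U_{j+1}|\le c_{j+1}\Phi_{j+1}*g$ with $c_{j+1}\le2$. Then, for $x\in D_j$,
\begin{equation}\label{Gj}
G_j(x):=\sup_{B_{r_j}(x)}|\nabla U_{j+1}|\le\frac C{r_j^2}\int_{B_{2r_j}(x)}g\le C\min\Big\{h(x),\frac{\lambda_j}{r_j}\Big\}\,.
\end{equation}
Hence Lemma \ref{L1} applies to $V=U_{j+1}$ and $\kappa=\rho_j$, with $\theta\le Cr_jG_j\le C\lambda_j$. It gives $|\nabla U_j|\le c_j\,\Phi_j*g$ with $c_j=(1+C\lambda_j^2)\,c_{j+1}$. By \eqref{lam}, $c_j\le e^{C\eps^2}\le2$ if $\eps$ is small. The induction is thus complete.

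We now compare $U_j$ with $u_j$. Let
\[
d:=\max_{0\le j<K}\ \sup_{D_j}\,r_jG_j\le C\eps\,,
\]
and put $\nu_K:=u_K-U_K$ and $\nu_j:=\rho_j*U_{j+1}-U_j$ for $j<K$. From \eqref{s1}$_1$ and \eqref{Gj} we obtain
\[
|\nu_K|\le C\eta_K^2\,,\qquad|\nu_j|\le Cr_j^2G_j^2\le C\,d\,\min\{\eps,\,r_jh\}\quad(j<K)\,.
\]
Since $u_j-U_j=\rho_j*(u_{j+1}-U_{j+1})+\nu_j$, we have
\[
u_j-U_j=\nu_j+\sum_{i=j+1}^K\rho_j*\cdots*\rho_{i-1}*\nu_i\,.
\]
Each $\rho_j*\cdots*\rho_{i-1}$ is a probability density, bounded by $Cr_j^{-2}$ and supported in $B_{2r_j-2r_i}$. Hence the term of index $i<K$ in the sum is at most
\[
C\,d\,r_i\,r_j^{-2}\int_{B_{2r_j}(x)}h\le C\,d\,\eps\,r_i/r_j\,,
\]
and the term of index $K$ is at most $C\eta_K^2$. Therefore
\begin{equation}\label{comp}
|u_j-U_j|\le C(\eps d+\eta_K^2)\quad\mbox{in }D_j\,,\qquad0\le j\le K\,.
\end{equation}
By \eqref{s1}$_2$ we have $|\nabla U_K|\le2|\nabla u_K|$ and, for $j<K$,
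\[
|\nabla U_j|\le2|\nabla u_j|+2\,|\nabla\rho_j*(U_{j+1}-u_{j+1})|\,.
\]
Thus $r_j|\nabla U_j|\le2\delta+C(\eps d+\eta_K^2)$ for all $j\le K$. In particular $d\le4\delta+C(\eps d+\eta_K^2)$, and so, for small $\eps$,
\begin{equation}\label{d}
d\le C(\delta+\eta_K^2)\,.
\end{equation}
This gives \eqref{m1}, provided $\omega_K\ge\eta_K^2$.

It remains to estimate $f_j:=\|F[U_j](t)\|_{L^1(D_j)}$. For $j<K$ and $y\in B_{r_j}(x)$, \eqref{near}$_1$ gives $|U_{j+1}(y)-U_j(x)|\le4r_jG_j(x)$. Integrating \eqref{s2}, we then find
\[
f_j\le(1+C\lambda_j^2)f_{j+1}+C\int_{D_j}r_jG_j^3\,.
\]
We have $G_j\le C\min\{h,d/r_j\}$. Splitting the sum at $r_j=d/h$, as in \cite{Hed}, we get the pointwise bound
\[
\sum_jr_j\min\{h,d/r_j\}^3\le C\,d\,h^2 .
\]
Together with \eqref{lam}, this implies
\begin{equation}\label{fj}
f_j\le C(f_K+\eps^2d)\,.
\end{equation}
To bound $f_K$ we use \eqref{s2} with $V=u$, for which $F[u]=0$. Set
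\[
\vartheta_K(y):=r_K^{-2}\int_{B_{4r_K}(y)\cap B_4}|u(y)-u(z)|\,dz\,.
\]
By \eqref{near}$_1$, $|u(y)-U_K(x)|\le C\vartheta_K(y)$ for $x\in D_K$ and $y\in B_{2r_K}(x)$. Hence, by Fubini's theorem, $f_K\le C\omega_K$, where
\[
\omega_K:=\eta_K^2+\eta_K\eps^2+\int_{B_4}\vartheta_K\,g^2.
\]
The functions $\vartheta_K$ are uniformly bounded and tend to zero at the Lebesgue points of $u(t)$, while $\eta_K\to0$ because $g\in L^2$. Thus $\omega_K$ has the stated properties, and \eqref{m2} follows from \eqref{d} and \eqref{fj}.
\end{proof}

\begin{lemma}\label{L3}
There are an integer $k\ge1$ and $\eps_0>0$ such that, if $\eps\le\eps_0$, then
\[
r_k|\nabla u_k(0,0)|\le r_k^{3/4}\,\delta\,.
\]
\end{lemma}

\begin{proof}
We denote by $C_k$ constants that may also depend on $k$. Take $K>k$, and let $U:=U_{k+1}$ and $p:=U(0,0)$. In $B_2\times(-1,0)$ we have
\[
\partial_tU-M(p)\Delta U=\partial_iG^i+H\,,
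\]
with
\[
G^i:=\big(M(U)-M(p)\big)\partial_iU\,,\qquad H:=F[U]-\cA[U]\,.
\]
By \eqref{eq}, $|\nabla u_{k+1}|+|\partial_tu_{k+1}|\le C_k\eps$. Hence \eqref{m1} gives $|U-p|+|\nabla U|\le C_k\eps$. Using \eqref{m1}$_2$ and \eqref{m2}, we deduce
\[
\|G(t)\|_{L^1(B_2)}+\|H(t)\|_{L^1(B_2)}\le C_k\big(\eps\delta+\omega_K(t)\big)\,.
\]
Next, $\osc_{B_2}u_0(t)\le4\delta$, where $u_0=\Phi_0*u$, and in $D_j\supset B_2$ we have
\begin{equation}\label{tele}
|u_{j+1}-u_j|=|u_{j+1}-\rho_j*u_{j+1}|\le r_j\sup_{B_{r_j}(x)}|\nabla u_{j+1}|\le2\delta\,.
\end{equation}
Therefore, by \eqref{m1}$_1$,
\[
\osc_{B_2}U(t)\le C\big(k\delta+\omega_K(t)\big)\,.
\]
Again by \eqref{m1}$_1$, $|\nabla u_k-\nabla\rho_k*U|\le C_k(\eps\delta+\omega_K(0))$ at the point $(0,0)$. We now apply the duality estimate of Lemma A.1 in the Appendix, with $\kappa=\rho_k$, and obtain
\[
|\nabla u_k(0,0)|\le C_1k\,\delta+C_k\Big(\eps\delta+\omega_K(0)+\int_{-1}^0\omega_K\,dt\Big),
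\]
where $C_1$ is independent of $k$. As $K\to\infty$, the terms in $\omega_K$ vanish by dominated convergence. It suffices to choose first $k$ with $C_1k\le\frac12r_k^{-1/4}$, and then $\eps_0$ so small that Lemma \ref{L2} applies and $C_k\eps_0\le\frac12r_k^{-1/4}$.
\end{proof}

\noindent\textbf{\emph{Proof of Theorem \ref{T2}.}}
The equation and the hypothesis are invariant under translations and parabolic dilations. Suppose then that $\overline B_{12}\times[-3,0]\subset D\times(a,b)$. Define $\mathcal Q_l:=\overline B_{R_l}\times[-T_l,0]$ by
\[
R_0=10,\quad T_0=3,\quad R_{l+1}=R_l-4r_{lk},\quad T_{l+1}=T_l-r_{lk}^2\,,
\]
so that $R_l\ge2$ and $T_l\ge1$. Let
\[
a_l:=\sup\big\{r_j|\nabla u_j(x,t)|:\ j\ge lk,\ (x,t)\in\mathcal Q_l\big\}\,.
\]
Then $a_0\le C\eps_0$. Given $(x,t)\in\mathcal Q_{l+1}$ and $j\ge(l+1)k$, we apply Lemma \ref{L3} to
\[
(y,s)\mapsto u(x+r_{j-k}\,y,\ t+r_{j-k}^2\,s)\,,
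\]
for which the quantity $\delta$ is at most $a_l$. This gives $a_{l+1}\le r_k^{3/4}a_l$. Consequently $r_j|\nabla u_j|\le Cr_j^{3/4}$ in $B_2\times[-1,0]$ for all $j$. Arguing as in \eqref{tele}, we find $|u-u_j|\le Cr_j^{3/4}$ in $B_1\times[-1,0]$. Going back to the original variables, we have proved that $u$ is H\"older continuous in $x$ with exponent $3/4$, locally uniformly in $D\times(a,b)$.

Now let $z_0=(x_0,t_0)$ vary in a compact subset of $D\times(a,b)$, on which the constants may henceforth depend. For small $s$ let $Q_s:=B_s(x_0)\times(t_0-s^2,t_0)$. Let $\zeta$ be a cut-off function equal to $1$ on $B_s(x_0)$ and supported in $B_{2s}(x_0)$, with $|\nabla\zeta|\le C/s$. As in \cite{GS}, we test \eqref{eq} with $\zeta^2(u-c(t))$, where $c(t):=\int\zeta^2u\big/\int\zeta^2$. This is justified by mollifying in space, since $u_j\to u$ locally uniformly and $\nabla u_j\to\nabla u$ in $L^2_{\rm loc}$. Using $M\xi\cdot\xi=\alpha|\xi|^2$, we get
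\[
\frac12\frac d{dt}\int\zeta^2|u-c|^2+\alpha\int\zeta^2|\nabla u|^2\le C\int|u-c|\,\big(\zeta|\nabla\zeta||\nabla u|+\zeta^2|\nabla u|^2\big)\,.
\]
Since $|u-c|\le Cs^{3/4}$ on the support of $\zeta$, for small $s$ it follows that
\begin{equation}\label{cacc}
\int_{Q_s}|\nabla u|^2\le Cs^{7/2},\qquad\int_{Q_s}|\nabla u|\le Cs^{15/4}.
\end{equation}
By \eqref{eq}, $|c'(t)|\le C\int_{B_{2s}(x_0)}(s^{-3}|\nabla u|+s^{-2}|\nabla u|^2)$. Hence \eqref{cacc} also gives $\osc_{Q_s}u\le Cs^{3/4}$.

After a translation and a fixed dilation, we apply Lemma A.1 at $z_0$ to $w=u$, with $p=u(z_0)$, $\kappa=\Phi_j$, $G^i=(M(u)-M(p))\partial_iu$ and $H=-\cA[u]$. By what we have just shown,
\[
s^{-4}\int_{Q_s}|G|+s^{-3}\int_{Q_s}|H|\le Cs^{1/2}.
\]
Summing over dyadic values of $s$, we obtain $|\nabla u_j(z_0)|\le C$ uniformly in $j$. Thus $\nabla u$ is locally bounded, and \eqref{eq} is a linear, strongly parabolic system with H\"older continuous coefficients and bounded right-hand side. By the linear Schauder theory (see, e.g., \cite{Sc}), $\nabla u$ is then H\"older continuous, and repeated use of the same theory gives $u\in C^\infty$.
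\hfill$\square$

\section{Proof of Theorem \ref{T1}}
We set $e(t):=\frac12|\nabla u(t)|^2$ and $E_*:=\sup E$. On the torus, all discs are understood to be small. Decreasing $\eps_0$ if necessary, we have, for every smooth $v:B_{2r}\to N$ with $\|\nabla v\|_{L^2(B_{2r})}\le\eps_0$,
\begin{equation}\label{S}
\int_{B_r}\big(|\nabla^2v|^2+|\nabla v|^4\big)\le C\int_{B_{2r}}\big(|\tau(v)|^2+r^{-2}|\nabla v|^2\big)\,.
\end{equation}
This well-known estimate (cf.\ \cite{St}) follows from $|\Delta v|\le|\tau(v)|+C|\nabla v|^2$ and the Sobolev inequality $\|f\|_2\le C\|\nabla f\|_1$, applied to $f=\zeta|\nabla v|^2$ with $\zeta$ a cut-off function.

We begin with the case of solutions that are smooth in the open time interval. The argument is the bubbling analysis of \cite{St,Ha}, which we give for completeness.

\begin{lemma}\label{L4}
Let $u$ be a distributional solution in $\Omega\times(a,b)$ that is smooth there, and suppose that $\sup_{[a,b]}E-\inf_{[a,b]}E<\cE$. Then \eqref{strong} and \eqref{EE} hold with $[a,b]$ in place of $[0,T]$. Moreover, for all $x$, $r$ and $t\in[a,b]$,
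\begin{equation}\label{loc}
\int_{B_r(x)}e(t)\le\int_{B_{2r}(x)}e(a)+CE_*\frac{t-a}{r^2}\,.
\end{equation}
\end{lemma}

\begin{proof}
For Lipschitz $\psi$ of compact support and $t\in(a,b)$,
\begin{equation}\label{id}
\frac d{dt}\int\psi\,e=-\alpha\int\psi\,|\tau(u)|^2-\int\partial_i\psi\,\partial_iu\cdot\partial_tu\,.
\end{equation}
Taking $\psi=\zeta^2$ and using $|\partial_tu|\le C|\tau(u)|$, we get, for $a<s<t<b$,
\begin{equation}\label{loc2}
\int\zeta^2e(t)+\frac\alpha2\int_s^t\!\!\int\zeta^2|\tau(u)|^2\le\int\zeta^2e(s)+CE_*\|\nabla\zeta\|_\infty^2(t-s)\,.
\end{equation}
Letting $\zeta\uparrow1$, we see that $\tau(u)$ and $\partial_tu$ are in $L^2(\Omega\times(a,b))$. Then \eqref{id} extends to all bounded Lipschitz $\psi$. In particular the energy equality holds in $(a,b)$, so that $\nabla u$ is strongly continuous there. Also, if $0\le\psi\le1$ and $\mathcal D:=|\int_s^t\|\tau(u)\|_2^2|$, then
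\begin{equation}\label{osc}
\Big|\int\psi\,e(t)-\int\psi\,e(s)\Big|\le\alpha\mathcal D+C\|\nabla\psi\|_\infty\big(E_*|t-s|\,\mathcal D\big)^{1/2}.
\end{equation}
Let $c$ be either $a$ or $b$. By \eqref{osc}, as $t\to c$ the measures $e(t)\,dx$ are tight and converge to a measure $\mu$, with $\mu(\Omega)=\lim_{t\to c}E(t)$. By weak continuity, $\mu\ge e(c)\,dx$.

We claim that $\mu$ has no atom of mass $m\ge\eps_0^2/4$. Assume that there is one, at $x_0$. Since $\|\tau(u)\|_2^2$ is integrable in time, we can pick $t_n\to c$ such that
\[
\ell_n\|\tau(u(t_n))\|_2\to0\,,\qquad\ell_n:=|t_n-c|^{1/2}.
\]
The maps $v_n(y):=u(x_0+\ell_ny,t_n)$ then satisfy $\tau(v_n)\to0$ in $L^2_{\rm loc}(\R^2)$. Using \eqref{osc} with $t=t_n$, $s\to c$ and $\psi=\varphi((\cdot-x_0)/\ell_n)$, where $\varphi\in C_0^1(\R^2)$ and $0\le\varphi\le1$, we find that $\frac12|\nabla v_n|^2dy$ converges weakly to the point mass $m$ at the origin. Hence there are $y_n\to0$ and $s_n\to0$ with
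\[
\int_{B_{s_n}(y_n)}|\nabla v_n|^2=\max_{|y|\le1}\int_{B_{s_n}(y)}|\nabla v_n|^2=\frac{\eps_0^2}4\,.
\]
By \eqref{S}, the maps $v_n(y_n+s_n\,\cdot)$ are bounded in $H^2_{\rm loc}(\R^2)$. A subsequence converges in $H^1_{\rm loc}$ to a non-constant harmonic map of energy at most $m$. Thus $m\ge\cE$, and $\lim_{t\to c}E(t)\ge E(c)+\cE$, contrary to the hypothesis. The claim is proved.

It follows that there is $r>0$ with $\mu(B_{4r}(x))<\eps_0^2/4$ for all $x$. By \eqref{osc}, $\|\nabla u(t)\|_{L^2(B_{2r}(x))}\le\eps_0$ for all $x$ and all $t$ near $c$. On compact subintervals of $(a,b)$ the same bound holds, with a smaller $r$, by strong continuity. Covering $\Omega$ by discs and using \eqref{S}, we deduce that $\nabla^2u\in L^2$ and $\nabla u\in L^4$ on $\Omega\times(a,b)$. Finally, $\nabla u\in L^2(a,b;H^1)$ and $\partial_t\nabla u\in L^2(a,b;H^{-1})$ imply $\nabla u\in C([a,b];L^2)$. The energy equality and \eqref{loc2} therefore extend to the end points, and \eqref{loc} follows.
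\end{proof}

\noindent\textbf{\emph{Proof of Theorem \ref{T1}.}}
(a) Let $\cR$ be the set of those $t_0\in(0,T)$ for which there is $r>0$ such that
\begin{equation}\label{reg}
\sup_x\|\nabla u(t)\|_{L^2(B_r(x))}\le\eps_0
\end{equation}
for all $t$ near $t_0$. The set $\cR$ is open and, by Theorem \ref{T2}, $u$ is smooth in $\Omega\times\cR$. Thus Lemma \ref{L4} applies on each component of $\cR$, and it is enough to show that $\Sigma:=(0,T)\setminus\cR$ is empty.

Suppose it is not. Since $\Sigma$ is locally compact and $E$ is bounded and lower semicontinuous, Baire's theorem provides a point $t_0\in\Sigma$ at which $E|_\Sigma$ is continuous. By weak continuity, $\nabla u(t)\to\nabla u(t_0)$ strongly in $L^2$ as $t\to t_0$ within $\Sigma$. We can therefore choose first $r$, and then $\sigma<\min\{t_0,T-t_0\}$, so that
\[
\sup_x\int_{B_{2r}(x)}e(t)\le\frac{\eps_0^2}4\quad\mbox{for }t\in\Sigma,\ |t-t_0|\le\sigma\,,\qquad\frac{2CE_*\sigma}{r^2}\le\frac{\eps_0^2}4\,,
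\]
with $C$ as in \eqref{loc}. Let $t\in\cR$ with $|t-t_0|<\sigma$, and let $(a,b)$ be the component of $\cR$ that contains $t$. If $a\ge t_0-\sigma$, then $a\in\Sigma$, and \eqref{loc} gives \eqref{reg}. At most one such component has $a<t_0-\sigma$. On its closure $\nabla u$ is strongly continuous, so \eqref{reg} holds there too, with a smaller $r$. Hence \eqref{reg} holds for all $t$ with $|t-t_0|<\sigma$. This means that $t_0\in\cR$, a contradiction.

(b) Let $t_0$ be the largest time such that $u=v$ on $[0,t_0]$, and assume $t_0<T$. By \eqref{jump} and lower semicontinuity, the energies of $u$ and $v$ have oscillation less than $\cE$ on some interval $[t_0,t_0+\sigma]$. By (a), both solutions are in the class \eqref{strong} on this interval. Then $w:=u-v$ belongs to $L^\infty(t_0,t_0+\sigma;H^1)$, and $q:=|\nabla u|+|\nabla v|$ is in $L^4$ in space-time. We subtract the two equations and test with $w$, to obtain
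\[
\frac12\frac d{dt}\|w\|_2^2+\alpha\|\nabla w\|_2^2\le C\int\big(q\,|w||\nabla w|+q^2|w|^2\big)\le\frac\alpha2\|\nabla w\|_2^2+C\|q\|_4^2\|w\|_4^2\,.
\]
The inequality $\|w\|_4^2\le C\|w\|_2(\|w\|_2+\|\nabla w\|_2)$ now gives
\[
\frac d{dt}\|w\|_2^2\le C\big(1+\|q\|_4^4\big)\|w\|_2^2\,.
\]
By Gronwall's lemma, $w=0$ on $[t_0,t_0+\sigma]$, which contradicts the definition of $t_0$.
\hfill$\square$

\begin{remark}
(a) The threshold $\cE$ is the energy at which singularities occur. For \eqref{LLG} in the plane, and all $\alpha>0$ and $\beta$, Wei, Zhang and Zhou \cite{WZZ} construct smooth solutions that concentrate exactly the energy $4\pi$ at a point in finite time. For $\beta=0$, the examples of non-uniqueness on the disc in \cite{BDH,To} are produced by the reverse process.

(b) If the energy of a distributional solution has bounded variation, then $[0,T]$ consists of finitely many points and finitely many open intervals on which $E$ has oscillation less than $\cE$. By Theorem \ref{T1}(a), the solution is smooth except at finitely many times, and belongs to the class \eqref{class}. By Theorem \ref{T1}(b), any distributional solution to \eqref{LLG} on the torus that satisfies \eqref{jump} is the one constructed in \cite{GH}.

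(c) The K\"ahler condition is used only to write the equation in the form \eqref{eq} and to prove \eqref{G2}. For $\beta=0$, both theorems thus hold for every compact Riemannian target. In contrast, our argument needs $\alpha>0$, and we have not treated curved domains or boundary conditions.
\end{remark}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\textbf{Lemma A.1.} \emph{Let $p\in N$, and let $w\in C([-1,0];L^2(B_2))$ be a bounded solution, in the sense of distributions, to
\[
\partial_tw-M(p)\Delta w=\partial_iG^i+H\quad\mbox{in }B_2\times(-1,0)\,,
\]
with $G,H\in L^1$. Let $\kappa$ be a kernel of radius $r\le1$, and set $\varrho:=r+|x|+|t|^{1/2}$. Then
\[
|\nabla(\kappa*w)(0,0)|\le C\int_{-1}^0\osc_{B_2}w(t)\,dt+C\int_{-1}^0\!\int_{B_2}\Big(\frac{|G|}{\varrho^4}+\frac{|H|}{\varrho^3}\Big)\,,
\]
with $C$ independent of $p$ and $r$.}

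\begin{proof}
The matrix $M_0:=M(p)$ is normal, and its eigenvalues are among $\alpha$ and $\alpha\pm{\rm i}\beta$. Hence the fundamental solution
\[
\Gamma(x,s)=(4\pi sM_0)^{-1}\exp\big(-|x|^2M_0^{-1}/(4s)\big)
\]
satisfies $\|\Gamma(\cdot,s)\|_1\le C$ and $|\nabla^m\Gamma|\le C(|x|+s^{1/2})^{-2-m}$ for $m\le2$. The matrix
\[
Y(x,t):=\int\Gamma(x-y,-t)\,\kappa(-y)\,dy\,,\qquad t<0\,,
\]
is smooth up to $t=0$, and solves the adjoint problem
\[
\partial_tY+\Delta Y\,M_0=0\,,\qquad Y(x,0)=\kappa(-x)I\,.
\]
Moreover,
\begin{equation}\label{Y}
|\nabla^mY|\le C\varrho^{-2-m},\qquad m\le2\,.
\end{equation}
Indeed, if $|x|+|t|^{1/2}\le4r$ we put the derivatives on $\kappa$, and otherwise we put them on $\Gamma$.

Fix $\chi\in C_0^\infty(B_2\times(-1,0])$ equal to $1$ on $B_1\times[-\frac12,0]$. For $l=1,2$ we use $Z:=-\partial_l(\chi Y)$ as a test function, and get
\begin{equation}\label{rep}
\partial_l(\kappa*w)(0,0)=\int_{-1}^0\!\int_{B_2}\big[(\partial_tZ+\Delta Z\,M_0)\,w-\partial_iZ\,G^i+Z\,H\big]\,.
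\end{equation}
By \eqref{Y}, $|Z|\le C\varrho^{-3}$ and $|\nabla Z|\le C\varrho^{-4}$. Furthermore,
\[
\partial_tZ+\Delta Z\,M_0=-\partial_l\big[Y\partial_t\chi+(2\,\partial_i\chi\,\partial_iY+Y\Delta\chi)M_0\big]\,.
\]
This expression has zero spatial mean at each time. It vanishes where $\varrho<\frac12$, so that it is bounded independently of $r$, by \eqref{Y}. We may therefore subtract from $w$, in the first term of \eqref{rep}, its spatial mean over $B_2$, and the lemma follows.
\end{proof}

\end{document}
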